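# Nonlinear PageRank and biased random walks: linear cover time and the sharp boosting exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ε-biased random walk, a controller chooses the next step with probability ε. We prove that, for every fixed ε > 0, the controller can cover any bounded-degree graph in expected time O(n). This answers a question of Olesker-Taylor, Sauerwald and Sylvester. For arbitrary graphs, the worst-case cover time is $n^{2-\theta_*(\varepsilon)+o(1)}$ with an explicit exponent, confirming a conjecture of Bukh and Dubroff. The same exponent determines how much the controller can increase stationary probabilities. In particular, we prove the 1992 conjecture of Azar, Broder, Karlin, Linial and Phillips, in the amended form of Haslegrave, Sauerwald and Sylvester. The common tool is a nonlinear version of the $L^r$ estimate for PageRank used by Gaitonde and Mossel.

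## 1. Introduction

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices and $m$ edges. Write $d$ for graph distance and $B(y,s)$ for a closed ball. Let $P$ be the simple random walk kernel and $\pi$ its stationary distribution. Fix $\varepsilon\in(0,1)$.

At each step of the *ε-biased walk* [1], the walker moves to a uniformly random neighbour with probability $1-\varepsilon$. Otherwise a controller chooses the neighbour.

A time-independent strategy corresponds to a kernel $Q$ supported on the edges with $Q\ge(1-\varepsilon)P$ entrywise. We call such a kernel *ε-biased* and write $\pi_Q$ for its stationary distribution. For covering, the controller may use the history of the walk [2, 3]. Let $T_\varepsilon(G)$ be the optimal expected time to visit every vertex, from the worst starting vertex.

### Previous results

**Bounded degree.** Haslegrave, Sauerwald and Sylvester [3] proved $T_\varepsilon=O(n\log\log n)$ for bounded-degree expanders. Olesker-Taylor, Sauerwald and Sylvester improved this to $O(n)$ in the regular case. They asked whether $T_\varepsilon=O(n)$ for all bounded-degree graphs [4, Open Problem 2].

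Bukh and Dubroff [5] proved this for graphs of uniform polynomial growth. For every graph of maximum degree $\Delta$, they obtained $T_\varepsilon\le\Delta\varepsilon^{-1}n^{1+o(1)}$ by a reduction to graph covers. The improved covers of Tung and Ueltzen [6] make the factor $n^{o(1)}$ polylogarithmic. The reduction itself loses a factor $\log^2 n$.

**Arbitrary degree.** Bukh and Dubroff showed that the worst-case cover time lies between $n^{2-100\varepsilon}/256$ and $n^{2+o(1)}$. They conjectured an upper bound of the form $n^{2-c\varepsilon}$.

**Stationary probabilities.** Azar et al. [1] conjectured that the controller can always raise the stationary probability of a vertex from $p$ to $p^{1-\varepsilon}$. They proved a weaker polynomial gain for bounded-degree regular graphs.

The literal conjecture fails for $K_2$. The amended conjecture [3, Conjecture 4.2] asks for $p^{1-\varepsilon+o(1)}$ as $p\to0$. The general bound in [3, Theorem 4.3] is $p^{1-\varepsilon}/(16t_{\rm mix})$, which confirms it when the mixing time is $p^{-o(1)}$.

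### New results

For $0<\theta<1$, define
$$c(\theta)=\max_{\rho\ge1}\frac{\rho^\theta-1}{\rho+1},\qquad 
\theta_*=\theta_*(\varepsilon)=\sup\Big\{\theta\in(0,1):c(\theta)<\frac{\varepsilon}{1-\varepsilon}\Big\}.$$
We check in Section 2 that $\theta_*\ge\min\{2\varepsilon,1\}$, and that $\theta_*\sim(3.59\ldots)\varepsilon$ as $\varepsilon\to0$.

**Theorem 1.** For every $\theta\in(0,\theta_*)$ there is $C=C(\varepsilon,\theta)$ such that every connected graph satisfies
$$T_\varepsilon(G)\le C\,n^{\theta}m^{1-\theta}.$$
In particular, $T_\varepsilon(G)=\Theta(n)$ for graphs of bounded average degree.

In the *choice random walk*, the controller picks one of two random neighbours. This walk can emulate the ε-biased walk when $\varepsilon\le1/\Delta$ [2, Proposition 1]. It therefore also covers every bounded-degree graph in linear expected time.

**Theorem 2.** Let $S\subseteq V$ have $\pi(S)=p>0$. There is a reversible ε-biased kernel $Q$ such that, for every $\theta\in(0,\theta_*)$,
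$$\pi_Q(S)\ge\left(\frac{\varepsilon-(1-\varepsilon)c(\theta)}{2\varepsilon}\right)^{\theta}p^{1-\theta}.$$
In particular, $\pi_Q(S)\ge4^{-\varepsilon}p^{1-\varepsilon}$. If $\varepsilon\le1/2$ and $p\le1/512$, then $\pi_Q(S)\ge p^{1-\varepsilon}$.

This proves the amended conjecture. Since $\theta_*>\varepsilon$, it also proves the original conjecture for every fixed ε and all sufficiently small $p$.

**Theorem 3.** The exponent $\theta_*$ is sharp in both theorems.

1. The maximum of $T_\varepsilon(G)$ over connected $n$-vertex graphs is $n^{2-\theta_*+o(1)}$.
2. For $\varepsilon<1/2$, there are graphs and vertices $v$ with $p=\pi(v)\to0$ for which every ε-biased kernel satisfies $\pi_Q(v)\le p^{1-\theta_*-o(1)}$.

### Method

Gaitonde and Mossel [7] use PageRank to regularize corrupted Markov chains. If $g$ is the density of the restart distribution with respect to $\pi$, the PageRank density solves $f=\delta g+(1-\delta)P^*f$. Hence $\|f\|_{L^r(\pi)}\le\|g\|_{L^r(\pi)}$. Hölder's inequality then bounds the effect of a corrupted set by a power of its measure, with no dependence on the number of states.

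We use this idea on the controller's side. A nonlinear PageRank equation turns arbitrary edge weights into weights that the controller can implement, while increasing their $L^r$ norm by only a constant factor. Theorem 2 follows directly.

For Theorem 1, we bound the cover time using a random schedule on a multiscale tree. The high levels of this tree are expensive but sparse. The $L^r$ estimate and Hölder's inequality make their costs summable. The proof bounds the optimal cover time; it does not give an efficient algorithm for finding a covering strategy.

## 2. Nonlinear PageRank

For $0<\theta<1$, the maximum defining $c(\theta)$ is attained at some $\rho>1$. The function $c$ is strictly increasing and convex, hence continuous. Maximizing $(\rho^\theta-1)/\rho$ gives
$$c(\theta)\le\theta(1-\theta)^{(1-\theta)/\theta}\le\theta e^{-(1-\theta)}\le\frac{\theta}{2-\theta}.\tag{1}$$
Also $c(\theta)\to1$ as $\theta\to1$.

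Thus $\theta_*=1$ for $\varepsilon\ge1/2$. For $\varepsilon<1/2$, it is the unique solution of $c(\theta)=\varepsilon/(1-\varepsilon)$, and (1) gives $\theta_*\ge2\varepsilon$. The stated asymptotics follow from
$$\lim_{\theta\to0}\frac{c(\theta)}\theta=\max_{\rho\ge1}\frac{\log\rho}{\rho+1}=0.278\ldots.$$

For $f:V\to\mathbb R$, put
$$Mf(x)=\sum_yP(x,y)\max\{f(x),f(y)\}.$$

**Lemma 4.** For every $g:V\to[0,\infty)$, the equation
$$f=\varepsilon g+(1-\varepsilon)Mf\tag{2}$$
has a unique solution, and $g\le f\le\max g$. Let $\theta\in(0,\theta_*)$, $r=1/\theta$ and $\kappa=\varepsilon-(1-\varepsilon)c(\theta)>0$. Then
$$\kappa\,\mathbb E_\pi f^r\le\varepsilon\,\mathbb E_\pi[gf^{r-1}],\qquad 
\|f\|_{L^r(\pi)}\le\frac\varepsilon\kappa\|g\|_{L^r(\pi)}.\tag{3}$$

*Proof.* The right side of (2) is a contraction in the supremum norm, so there is a unique solution. The pointwise bounds follow from $f\le Mf\le\max f$.

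Rewrite (2) as
$$\varepsilon f(x)=\varepsilon g(x)+(1-\varepsilon)\sum_yP(x,y)(f(y)-f(x))_+ .$$
Multiply by $\pi(x)f(x)^{r-1}$ and sum over $x$. An edge whose endpoints have values $a\le b$ contributes $a^{r-1}(b-a)/(2m)$ to the double sum. We have
$$a^{r-1}(b-a)\le c(\theta)(a^r+b^r).$$
This is trivial for $a=0$, and otherwise follows by taking $\rho=(b/a)^r$. Summing over edges yields
$$\varepsilon\,\mathbb E_\pi f^r\le\varepsilon\,\mathbb E_\pi[gf^{r-1}]+(1-\varepsilon)c(\theta)\,\mathbb E_\pi f^r.$$
This is the first inequality in (3). Hölder's inequality gives the second. ∎

For $w:E\to[0,\infty)$, let $\bar w(x)$ be the average of $w$ over the edges at $x$. Note that $\sum_e w(e)=m\,\mathbb E_\pi\bar w$. Call $w$ *ε-admissible* if
$$w(e)\ge(1-\varepsilon)\bar w(x)\qquad\text{whenever }x\in e.$$
If $w$ is positive and ε-admissible, then $Q(x,y)=w(xy)/(\deg(x)\bar w(x))$ is a reversible ε-biased kernel with $\pi_Q\propto\pi\bar w$. The use of weighted walks as strategies goes back to [1].

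**Proof of Theorem 2.** Solve (2) with $g=\mathbf 1_S$. Then $f=Mf=1$ on $S$, and $f>0$ everywhere by connectivity. By (3), $\mathbb E_\pi f^r\le\varepsilon p/\kappa$.

Set $w(xy)=\max\{f(x),f(y)\}$. Then $\bar w=Mf$ and $w(xy)\ge f(x)\ge(1-\varepsilon)Mf(x)$, so $w$ is ε-admissible. Moreover,
$$\mathbb E_\pi\bar w\le\Big(\frac1m\sum_ew(e)^r\Big)^\theta\le(2\,\mathbb E_\pi f^r)^\theta\le(2\varepsilon p/\kappa)^\theta.$$
Since $\pi_Q(S)=p/\mathbb E_\pi\bar w$, the main inequality follows.

For $\theta=\varepsilon$, (1) gives $\kappa/(2\varepsilon)\ge1/4$. For $\varepsilon\le1/2$ and $\theta=3\varepsilon/2$, it gives $\kappa/(2\varepsilon)\ge1/8$, and hence $\pi_Q(S)\ge(512p)^{-\varepsilon/2}p^{1-\varepsilon}$. ∎

For cover times we need the following consequence. Write $\|u\|_r=(\sum_eu(e)^r)^{1/r}$.

**Lemma 5.** With $\theta,r,\kappa$ as in Lemma 4, every $u:E\to[0,\infty)$ has an ε-admissible majorant $w\ge u$ with
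$$\sum_ew(e)\le\kappa^{-1}m^{1-\theta}\|u\|_r.$$

*Proof.* Solve (2) with $g=\bar u/\varepsilon$, and set
$$w(xy)=u(xy)+(1-\varepsilon)\max\{f(x),f(y)\}.$$
Then $\bar w=f$, so $w$ is ε-admissible. By (3) and Jensen's inequality,
$$\sum_ew(e)=m\,\mathbb E_\pi f\le\frac m\kappa\|\bar u\|_{L^r(\pi)}\le\kappa^{-1}m^{1-\theta}\|u\|_r.\qquad∎$$

## 3. Two inequalities for optimal cover times

Let $H(x,U)$ be the infimum, over all strategies, of the expected time to visit every vertex of $U$ starting from $x$. It is finite, since the controller may play the simple random walk. We have
$$H(x,\varnothing)=0,\qquad H(x,U)=H(x,U\setminus\{x\}),\qquad T_\varepsilon(G)=\max_xH(x,V).\tag{4}$$

The first inequality bounds the average gradient of $H$.

**Lemma 6.** Let $0<\varepsilon_1<\varepsilon$, and define $\gamma\in(0,1)$ by $\frac{1-\gamma}{1+\gamma}=\frac{1-\varepsilon}{1-\varepsilon_1}$. For every $U\subseteq V$ and every $\varepsilon_1$-admissible $w$,
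$$\sum_{xy\in E}w(xy)\,|H(x,U)-H(y,U)|\le\gamma^{-1}\sum_ew(e).$$

*Proof.* Write $H(x)=H(x,U)$. For adjacent $x,y$, set
$$F(x,y)=w(xy)\big(1+\gamma\operatorname{sgn}(H(x)-H(y))\big),\qquad F(x)=\sum_yF(x,y).$$
If $F(x)>0$, then
$$\frac{F(x,y)}{F(x)}\ge\frac{(1-\gamma)(1-\varepsilon_1)}{(1+\gamma)\deg x}=\frac{1-\varepsilon}{\deg x}.$$
The controller can therefore take one step with these probabilities and then play near-optimally. It follows that
$$\sum_yF(x,y)(H(x)-H(y))\le F(x).$$
This also holds when $F(x)=0$. Now sum over $x$. Each edge $xy$ contributes $2\gamma w(xy)|H(x)-H(y)|$ on the left and $2w(xy)$ on the right. ∎

The second inequality bounds the cover time by such gradients.

A *tree over $G$* is a finite rooted tree in which every node $a$ has a location $x_a\in V$. Let $\mathcal A$ be its set of non-root nodes, and let $a^-$ be the parent of $a\in\mathcal A$. We require that $x_a$ and $x_{a^-}$ be equal or adjacent, and that $\{x_a:a\in\mathcal A\}=V$.

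Fix $r>1$ and numbers $\eta_a\in(0,1/2]$ for $a\in\mathcal A$. Let $(Z_a)_{a\in\mathcal A}$ be independent, with density $\nu(z)$ proportional to $(z(1-z))^{r+1}$ on $[0,1]$. Extended by zero, this density is $C^1$. The variables $\xi_a=\nu'(Z_a)/\nu(Z_a)$ have mean zero and a finite $r$th absolute moment depending only on $r$.

Give the root the interval $[0,1]$. Recursively define $I_a=[\tau_a,\tau_a+\ell_a]$ by
$$\ell_a=(1-\eta_a)\ell_{a^-},\qquad\tau_a=\tau_{a^-}+\eta_a\ell_{a^-}Z_a.$$
The lengths are deterministic, and $I_a\subseteq I_{a^-}$. Put
$$U_t=\{x_a:a\in\mathcal A,\ \tau_a>t\},\qquad\chi_a(t)=\frac{\mathbf 1\{t\in I_{a^-}\}}{\ell_{a^-}}.$$
One can think of $\tau_a$ as the time at which a visit to $x_a$ is scheduled.

**Lemma 7.** If the root is located at $o$, then
$$H(o,V)\le\mathbb E\int_0^1\sum_{a\in\mathcal A}\frac{|\xi_a|}{\eta_a}\,\chi_a(t)\,\big|H(x_{a^-},U_t)-H(x_a,U_t)\big|\,dt.$$

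*Proof.* For $v\in V$ and $\mathbf t\in\mathbb R^{\mathcal A}$, define
$$\Phi_v(\mathbf t)=\mathbb E\,H\big(v,\{x_a:a\in\mathcal A,\ \tau_a>t_a\}\big).$$
The vector $(\tau_a)_{a\in\mathcal A}$ is an invertible linear image of $(Z_a)$, so it has a compactly supported $C^1$ density. Hence $\Phi_v$, being a convolution of a bounded function with this density, is $C^1$. Also $\Phi_o(\mathbf 0)=H(o,V)$ and $\Phi_o(\mathbf 1)=0$.

By (4), $\Phi_{x_b}$ does not depend on $t_b$. Let $D_a$ be the sum of the partial derivatives $\partial_b$ over all descendants $b$ of $a$, including $a$. Telescoping along the path from the root to each $b$ gives
$$\sum_b\partial_b\Phi_o=\sum_b\partial_b(\Phi_o-\Phi_{x_b})=\sum_aD_a(\Phi_{x_{a^-}}-\Phi_{x_a}).\tag{5}$$

Increasing $Z_a$ by $\zeta$ increases $\tau_b$ by $\eta_a\ell_{a^-}\zeta$ for exactly the descendants $b$ of $a$. So raising their thresholds $t_b$ by $s$ is equivalent to replacing the density of $Z_a$ by $\nu(\,\cdot+s/(\eta_a\ell_{a^-}))$. Differentiating at $s=0$ gives
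$$D_a\Phi_v(t\mathbf 1)=\frac{\mathbb E[\xi_aH(v,U_t)]}{\eta_a\ell_{a^-}}.$$

Condition on all the $Z_b$ with $b\ne a$. This determines $I_{a^-}$, which contains $\tau_b$ for every descendant $b$ of $a$. If $t\notin I_{a^-}$, then $U_t$ does not depend on $Z_a$, and the conditional expectation vanishes because $\mathbb E\xi_a=0$. Therefore
$$D_a\Phi_v(t\mathbf 1)=\eta_a^{-1}\,\mathbb E[\xi_a\chi_a(t)H(v,U_t)].$$
Substitute this into (5), integrate over $t\in[0,1]$, and take absolute values. ∎

## 4. A multiscale tree

We need a tree in which the nodes located in any ball of $G$ form only a few groups of small diameter. Set $R_j=100^j$.

**Lemma 8.** Let $K\ge2$ be an integer and let $o\in V$. There is a tree over $G$, with root located at $o$, and a partition of its non-root nodes into levels $\mathcal A_0,\mathcal A_1,\ldots$ with the following properties. Give the edge $aa^-$ length $R_j^{-2}$ when $a\in\mathcal A_j$.

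* **(a)** At most $22R_j$ nodes of $\mathcal A_j$ have any given location.
* **(b)** $|\mathcal A_j|\le(K+22)(200/K)^jn$.
* **(c)** For every $j$, every $y\in V$ and every integer $s\ge1$, the nodes of $\mathcal A_j$ located in $B(y,s)$ can be covered by at most $(400s)^D$ sets, each of diameter at most $5000s$ in the tree metric. Here $D=2+\log_{100}K$.

*Proof.* **Step 1: centres.** Put $N_0=V$. For $k\ge1$, call a vertex $v$ *$k$-heavy* if
$$|B(v,R_k)|\ge K^k\quad\text{or}\quad|B(v,R_k)\cap N_{k-1}|\ge K.$$
Let $N_k$ be a maximal set of $k$-heavy vertices with pairwise distances greater than $2R_k$. The balls of radius $R_k$ around these vertices are disjoint, so $|N_k|\le n/K^k+|N_{k-1}|/K$. By induction,
$$|N_k|\le(k+1)n/K^k\le(2/K)^kn.\tag{6}$$

Choose $k_*$ so large that $N_{k_*-1}=\varnothing$, $K^{k_*}>n$ and $R_{k_*}\ge n$. At this last index only, change the definitions: declare every vertex $k_*$-heavy and put $N_{k_*}=\{o\}$. For all $1\le k\le k_*$, every $k$-heavy vertex is within distance $2R_k$ of $N_k$.

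**Step 2: construction.** We use nodes of the forms $(v,j)$ and $[v,j,i]$, where $0\le i\le20R_j$. Both have location $v$ and level $j$. A node $(v,j)$ is a *hub* if $v\in N_j$, and a *link node* otherwise. The nodes $[v,j,i]$ are *route nodes*.

We grow a forest whose roots are hubs. The *rank* of a tree is the level of its root. Parents, once assigned, never change. We maintain two invariants.

* **(I1)** Every node in a tree of rank $j$ is at most $5R_j$ edges from the root.
* **(I2)** Every route node of level $j$ in the forest lies in a tree of rank greater than $j$.

Start with the isolated hubs $(v,0)$. Perform stages $k=1,\ldots,k_*$, skipping those with $N_k=\varnothing$.

At stage $k$, call the nodes already present *old*. Put $\lambda(v)=d(v,N_k)$. For each $v\notin N_k$, fix a neighbour $\sigma v$ with $\lambda(\sigma v)=\lambda(v)-1$. Define successors as follows.

1. The successor of an old non-root node is its parent.
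2. The successor of an old root $(z,j)$ is $(z,k)$ if $j=k-1$ and $z$ is $k$-heavy. Otherwise it is $[z,j,20R_j]$.
3. The successor of a link node $(v,k)$ is $(\sigma v,k)$. Hubs of level $k$ have no successor.
4. The successor of a route node $[v,j,i]$ that is not old is $(v,k)$ if $v\in N_k$. Otherwise it is $(v,0)$ if $i=0$, and $[\sigma v,j,i-1]$ if $i>0$.

Add all hubs of level $k$. From every old node located at a $k$-heavy vertex, follow successors. Add all nodes encountered, taking successors as parents.

*Claim. Each of these orbits reaches a hub of level $k$ within $4R_k+20R_{k-1}$ steps.*

Split the orbit into phases. A phase starts at an old node, in an old tree of some rank $j<k$, which we call the rank of the phase. It climbs to the root, applies rule 2, and ends upon next reaching an old node or a hub of level $k$. A phase that does not end the orbit has one of two types.

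* A *complete* phase follows a whole route, making $20R_j$ steps along $\sigma$, and ends at a node $(v,0)$.
* An *interrupted* phase ends at an old route node of level $j$. By (I2), the next phase has larger rank.

Consider the potential
$$\psi=(\text{number of steps taken})+2\lambda(\text{current location}).$$
Initially $\psi\le4R_k$. A climbing step raises $\psi$ by at most 3. A step along $\sigma$ lowers it by 1. Each phase has at most two other steps; these keep the location fixed and raise $\psi$ by 1 each.

By (I1), the increases during a phase of rank $j$ total at most $15R_j+2\le17R_j$. A complete phase also has decreases totalling at least $20R_j$.

Cut the sequence of phases after each complete phase. Within each resulting block, the ranks strictly increase. Since $\sum_{i\le j}17R_i\le20R_j$, a block ending in a complete phase causes no net increase of $\psi$. Within any block, $\psi$ rises by at most $20R_{k-1}$.

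Hence $\psi\le4R_k+20R_{k-1}$ throughout. Since $\psi$ is at least the number of steps taken, the claim follows.

In particular, no cycle is created. An old tree met by an orbit has its root on that orbit, and the other old trees are unchanged. Each tree of rank $k$ therefore has depth at most
$$5R_{k-1}+4R_k+20R_{k-1}\le5R_k.$$
This proves (I1). New route nodes have level less than $k$ and lie in trees of rank $k$, so (I2) also persists.

After stage $k_*$ there is a single tree, rooted at $(o,k_*)$. Since $N_{k_*-1}=\varnothing$, the root is its only node of level $k_*$. It is a tree over $G$ by construction.

**Step 3: counting.** There are at most $20R_j+2\le22R_j$ possible nodes of level $j$ at each location. This proves (a).

Every route node of level $j$ lies on the route leaving some hub of level $j$. Each such route has at most $20R_j+1$ nodes. Every link node of level $j\ge1$ lies on the chain of link nodes leaving some hub $(z,j-1)$ with $z$ $j$-heavy. Each such chain has at most $2R_j$ nodes and leads to a hub of level $j$. Consequently, for $j<k_*$,
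$$|\mathcal A_j|\le22R_j|N_j|+2R_j|N_{j-1}|,$$
where the last term is absent for $j=0$. Together with (6), this proves (b). The same description shows:

$(*)$ Every $a\in\mathcal A_j$ is joined to a hub of level $j$ by at most $21R_j$ edges, each of length $R_j^{-2}$.

**Step 4: nearby hubs form few groups.** Fix $y\in V$. For $k<k_*$, let $Y_k$ be the set of hubs of level $k$ located in $B(y,R_{k+1}/2)$. We claim:

$(**)$ The set $Y_k$ is covered by fewer than $K$ balls of radius 3 in the tree metric.

Suppose $|Y_i|\ge K$, and let $(z,i)\in Y_i$. The ball $B(z,R_{i+1})$ contains the locations of all members of $Y_i$, so $z$ is $(i+1)$-heavy. The hub $(z,i)$ is still a root when stage $i+1$ begins. Rules 2 and 3 therefore join it to a hub $(z',i+1)$ with $d(z,z')\le2R_{i+1}$.

This hub belongs to $Y_{i+1}$. The joining path has length at most
$$R_i^{-2}+2R_{i+1}^{-1}\le2/R_i.$$
Iterate until the first $i\ge k$ with $|Y_i|<K$, which exists because $Y_{k_*-1}=\varnothing$. Since $\sum_i2/R_i<3$, this proves $(**)$.

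**Step 5: proof of (c).** Let $k$ be least with $R_k\ge4s$. Then $k\ge1$ and $R_k\le400s$. For each $a\in\mathcal A_j$ located in $B(y,s)$, choose a hub $(z,j)$ as in $(*)$. Its tree distance from $a$ is at most 21, and $d(z,y)\le s+21R_j$.

*Case 1: $j\ge k$.* Then $d(z,y)\le22R_j$, so $(z,j)\in Y_j$. By $(**)$, fewer than $K$ balls of radius 24 cover all the nodes $a$.

*Case 2: $j<k$ and $|B(y,s)|<K^k$.* By (a), there are at most $22R_kK^k$ nodes to cover. Use singletons.

*Case 3: $j<k$ and $|B(y,s)|\ge K^k$.* Here $k<k_*$, and $d(z,y)\le R_k/4+21R_{k-1}\le R_k/2$. Thus $B(z,R_k)\supseteq B(y,s)$, so $z$ is $k$-heavy. After stage $k$, the hub $(z,j)$ is within $5R_k$ edges of a hub of level $k$. That hub is located in $B(y,6R_k)$, so it belongs to $Y_k$. All edges have length at most 1. By $(**)$, fewer than $K$ balls of radius $5R_k+24$ cover all the nodes $a$.

In every case we use at most $22R_kK^k\le(400s)^D$ sets. Each has diameter at most $10R_k+48\le5000s$. ∎

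## 5. Proof of Theorem 1

Fix $\theta\in(0,\theta_*)$ and put $r=1/\theta$. Choose $0<\varepsilon_0<\varepsilon_1<\varepsilon$ such that
$$\kappa_0:=\varepsilon_0-(1-\varepsilon_0)c(\theta)>0.$$
Let $\gamma$ be as in Lemma 6. Define $\alpha>0$ and $\delta$, and choose an integer $K$, so that
$$(1-\varepsilon_0)\exp(-\alpha)=1-\varepsilon_1,\qquad 
\delta=\min\Big\{\frac12,\frac\alpha{20000}\Big\},\qquad 
10^6\Big(\frac{200}K\Big)^\theta\le\frac12.$$
All these constants depend only on ε and θ.

Fix $o\in V$ and take the tree from Lemma 8. Construct the intervals of Section 3 with $\eta_a=\delta R_j^{-2}$ for $a\in\mathcal A_j$. We bound the contribution of each nonempty level to Lemma 7.

**Overlap of the intervals.** If $X\subseteq\mathcal A$ is nonempty and has diameter at most $L$, then
$$\int_0^1\max_{a\in X}\chi_a(t)\,dt\le\exp\big(2\delta(L+2)\big).\tag{7}$$
Indeed, the parents of the nodes of $X$ form a set of diameter at most $L+2$. Each is therefore within distance $L+2$ of their lowest common ancestor $b$. Their intervals all lie in $I_b$. Since $1-\eta\ge\exp(-2\eta)$ for $0\le\eta\le1/2$, each has length at least $\exp(-2\delta(L+2))\ell_b$. This proves (7).

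For $e\in E$, let $d(e,v)$ be the distance from $v$ to the nearer endpoint of $e$. Define
$$h_j(e,t)=\max_{a\in\mathcal A_j}\exp\big(-\alpha\,d(e,x_a)\big)\chi_a(t).$$
Fix an endpoint $y$ of $e$. The nodes with $d(e,x_a)=s-1$ are located in $B(y,s)$. By Lemma 8(c) and (7),
$$\int_0^1h_j(e,t)\,dt\le\sum_{s\ge1}(400s)^D\exp\big(-\alpha(s-1)+2\delta(5000s+2)\big)=:\Lambda.\tag{8}$$
The series converges because $10000\delta\le\alpha/2$. Its value depends only on ε and θ.

**Regularizing the weights.** For $e\in E$, put
$$u_j(e)=\sum_{a\in\mathcal A_j:\ \{x_a,x_{a^-}\}=e}\frac{|\xi_a|}{\eta_a}.$$
Fix an outcome of the variables $Z_a$. Lemma 5, applied with $\varepsilon_0$, gives an $\varepsilon_0$-admissible $w_j\ge u_j$ with
$$\sum_ew_j(e)\le\kappa_0^{-1}m^{1-\theta}\|u_j\|_r.\tag{9}$$
Note that $w_j$ does not depend on $t$.

On edges sharing an endpoint, the values of $h_j(\cdot,t)$ differ by a factor of at most $\exp(\alpha)$. By the choice of $\alpha$, the product $w_jh_j(\cdot,t)$ is therefore $\varepsilon_1$-admissible for every $t$.

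Nodes with $x_a=x_{a^-}$ contribute nothing in Lemma 7. For any other $a\in\mathcal A_j$, we have $\chi_a(t)\le h_j(e,t)$ with $e=\{x_a,x_{a^-}\}$. By Lemma 6, the contribution of level $j$ to the integrand is at most
$$\sum_{xy\in E}w_j(xy)h_j(xy,t)\,|H(x,U_t)-H(y,U_t)|\le\gamma^{-1}\sum_ew_j(e)h_j(e,t).$$
Integrating and using (8) and (9), we obtain
$$H(o,V)\le\frac{\Lambda}{\gamma\kappa_0}\,m^{1-\theta}\sum_j\mathbb E\|u_j\|_r.\tag{10}$$

**Summing the levels.** By Lemma 8(a), the sum defining $u_j(e)$ has at most $44R_j$ terms. Hence
$$\|u_j\|_r^r\le(44R_j)^r(R_j^2/\delta)^r\sum_{a\in\mathcal A_j}|\xi_a|^r.$$
Jensen's inequality and Lemma 8(b) give
$$\mathbb E\|u_j\|_r\le C_1R_j^3|\mathcal A_j|^\theta\le C_2\big(10^6(200/K)^\theta\big)^jn^\theta\le C_22^{-j}n^\theta,$$
where $C_1,C_2$ depend only on ε and θ. Substituting into (10) gives $H(o,V)\le Cn^\theta m^{1-\theta}$. Since $o$ was arbitrary, the upper bound follows. The last assertion of the theorem also uses the trivial bound $T_\varepsilon(G)\ge n-1$. ∎

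## 6. Proof of Theorem 3

Theorem 1 and $m\le n^2$ give the upper bound $n^{2-\theta_*+o(1)}$. For $\varepsilon\ge1/2$, this matches the trivial lower bound. So assume $\varepsilon<1/2$. We adapt and optimize the layered construction of Bukh and Dubroff [5].

Choose $\rho>1$ attaining $c(\theta_*)=\varepsilon/(1-\varepsilon)$. Then
$$(1-\varepsilon)\rho^{\theta_*}=1+\varepsilon\rho.\tag{11}$$

Consider a graph with layers $L_0,\ldots,L_h$, and possibly further layers, whose edges join consecutive layers. Suppose that for $1\le i<h$, every vertex of $L_i$ has a fraction $b_i$ of its neighbours in $L_{i-1}$. Suppose also that the sequence $b_i\in(0,1)$ is independent of $h$ and tends to $1/(1+\rho)$.

Under any strategy, the probability of stepping from $L_i$ to $L_{i-1}$ is at most $q_i=(1-\varepsilon)b_i+\varepsilon$. Consider the chain on $\{0,\ldots,h\}$ that steps down from $i$ with probability $q_i$ and up otherwise, where $q_0=0$ and $q_h=1$.

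Start the walk in $L_0$ and the chain at 0. They can be coupled so that the walk's layer index is always at least the state of the chain. Indeed, the two have the same parity, and whenever they agree, the chain is at least as likely to step down.

Let $\mu$ be the stationary distribution of the chain. Whatever the strategy and the past, the expected return time of the walk to $L_0$ is at least
$$\frac1{\mu(0)}\ge\frac{\mu(h-1)}{\mu(0)}=\prod_{i=1}^{h-1}\frac{1-q_{i-1}}{q_i}=\rho^{(1-\theta_*)h+o(h)}.\tag{12}$$
The last equality holds because the factors tend to $(1-\varepsilon)\rho/(1+\varepsilon\rho)$, which equals $\rho^{1-\theta_*}$ by (11).

**Stationary probabilities.** Take $|L_i|=\lceil\rho^{i/2}\rceil$ for $0\le i\le h$, and join consecutive layers completely. Then $b_i\to1/(1+\rho)$. The single vertex $v\in L_0$ has $p=\pi(v)=\Theta(\rho^{-h})$. Since $\pi_Q(v)$ is the reciprocal of the expected return time, (12) proves part 2.

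**Cover times.** Put $d_i=\lceil\rho^i\rceil$. Given large $n$, choose the largest $h$ with $(h+1)d_h\le n$, and put $N=d_h$. Then $n=\rho^{h+o(h)}$.

Let $L_i=\{i\}\times\mathbb Z_N$ for $0\le i\le h$. For $1\le i\le h$, join $(i-1,a)$ to $(i,a+s)$ for all $0\le s<d_i$. This graph is connected because $d_1\ge2$. Attach a path to one vertex of $L_h$ to bring the number of vertices to exactly $n$.

Here $b_i=d_i/(d_i+d_{i+1})\to1/(1+\rho)$. A walk started in $L_0$ must return to $L_0$ at least $N-1$ times to cover it. By (12),
$$T_\varepsilon(G)\ge(N-1)\rho^{(1-\theta_*)h+o(h)}=n^{2-\theta_*+o(1)}.$$
This proves part 1. ∎
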